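\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\image}{Image}
\DeclareMathOperator{\trace}{trace}
\newcommand{\Ric}{\mathrm{Ric}^{\sharp}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A heat flow proof of the vanishing of $L^2$ harmonic one-forms on based path spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elworthy and Yang showed that on the based path space of a compact Riemannian manifold every closed $L^2$ one-form is exact, and that the exterior derivative on one-forms has closed range. We give a short proof of their theorem, and of their Clark-Ocone formula for one-forms, from It\^o's formula and the Weitzenb\"ock formula on the underlying manifold. A cylindrical one-form is a telescoping sum of increments of the heat flow in its last variable, and for one increment the formula is a direct computation. The argument needs no It\^o map and no connection on the path space.
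\end{abstract}

\noindent\textbf{Keywords:} path space, $L^2$ cohomology, Hodge decomposition, Clark-Ocone formula, heat semigroup on forms, Weitzenb\"ock formula, spectral gap.\\
\textbf{MSC2020:} 58J65, 60H07, 58A12, 58A14.

\section{Introduction}

\paragraph{A.}
The Poincar\'e lemma for a one-form $\alpha$ on $\R^n$ is usually proved by integrating $\alpha$ along rays. Whether or not $\alpha$ is closed, this produces a function $f$ and an identity
\begin{equation}\label{eq:homotopy}
\alpha=df+K(d\alpha),
\end{equation}
with $K$ linear. In an $L^2$ theory, such an identity with $K$ bounded shows both that closed one-forms are exact and that their exterior derivative operator has closed range.

We regard exterior powers as subspaces of tensor powers, with the induced norms. Thus $u\wedge v=\frac12(u\otimes v-v\otimes u)$, and on a Riemannian manifold with Levi-Civita connection $\nabla$,
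\begin{equation}\label{eq:extder}
2\,d\alpha(u\wedge v)=(\nabla_u\alpha)(v)-(\nabla_v\alpha)(u).
\end{equation}
These are the conventions of \cite{EL08,EY}.

\paragraph{B.}
Let $M$ be a smooth compact Riemannian manifold of dimension $n$, without boundary. Let $C_{x_0}$ be the space of continuous paths $\sigma:[0,T]\to M$ with $\sigma_0=x_0$, carrying the law of Brownian motion. A function or form on $C_{x_0}$ is \emph{cylindrical} if it is the pull-back of a smooth one on a power of $M$ by evaluation at finitely many times.

Differentiation takes place along the Bismut tangent spaces $\HH_\sigma$. Two-forms are evaluated on the spaces $\HH^{(2)}_\sigma$ of Elworthy and Li \cite{EL00,EL08}, which differ from $\wedge^2\HH_\sigma$ by a curvature term. The definitions are recalled in Sections \ref{sec:heat} and \ref{sec:two}. The usual derivatives of cylindrical functions and one-forms, restricted to these spaces, are densely defined and closable in $L^2$ \cite{Dr,EL00,EL08}; Section \ref{sec:closable} contains a direct proof. Their closures are
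\[
d:\D^{2,1}\subset L^2(C_{x_0};\R)\to L^2\Gamma\HH^*,\qquad
d^1:\Dom(d^1)\subset L^2\Gamma\HH^*\to L^2\Gamma\HH^{(2)*},
\]
where $L^2\Gamma$ stands for square integrable sections. Elements of $L^2\Gamma\HH^*$ are called $L^2$ $H$-one-forms.

\paragraph{C.}
The main theorem of Elworthy and Yang \cite{EY} says that $\Ker(d^1)=\image(d)$, that $d^1$ and $d^{1*}$ have closed images, and that
\[
L^2\Gamma\HH^*=\image(d)\oplus\image(d^{1*}).
\]
They deduce it from a version of (\ref{eq:homotopy}), their Clark-Ocone formula for one-forms. That formula is first obtained for an auxiliary exterior derivative, built from the damped Markovian connection on $\HH$. To get it, they transfer the rules for differentiating divergences and conditional expectations from Wiener space, using an It\^o map, the filtering of redundant noise and intertwining theorems for Sobolev spaces. They then compare the auxiliary operator with $d^1$, using a density result for adapted two-tensors and the theorem of \cite{EL08} which exhibits the torsion of the connection as a divergence. We know of no other proof for general $M$.

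\paragraph{D.}
We prove the same formula (Theorem \ref{th:CO}) and the same theorem (Theorem \ref{th:main}) without these tools. The formula is linear and passes to limits in the graph norm of $d^1$, so we are free to choose a convenient spanning set of cylindrical forms. We take the forms
\[
\phi=\ev_b^*\alpha_b-\ev_a^*\alpha_a .
\]
Here $\ev_t$ records the path at some fixed times in $[0,a]$ and at the running time $t\in[a,b]$, and $\alpha_t$ solves the backward heat equation for forms in the running variable.

It\^o's formula writes such a $\phi$ as an explicit stochastic integral, from which its conditional expectations can be read off. The heat flow commutes with exterior differentiation, so the same is true of $d^1\phi$, provided that it is evaluated on two-vectors which move by damped parallel translation. The curvature term in $\HH^{(2)}$ makes them move in exactly this way (Lemma \ref{lem:Z}). What remains is (\ref{eq:extder}) on a finite-dimensional manifold, together with the differentiation of one It\^o integral with a smooth integrand, which we do by Riemann sums.

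\subsection{Sources of the method; other approaches}

The statements proved here, and the idea of taking the Clark-Ocone integral $CO(\phi)$ as the primitive of $\phi$, are due to Elworthy and Yang \cite{EY}. The subtraction in Proposition \ref{prop:prelim} follows their argument and that of Yang \cite{Ya} on flat Wiener space. The Clark-Ocone formula for functions on $C_{x_0}$ is due to Fang \cite{Fa}. Lemma \ref{lem:diff} is an elementary case of the commutation formula of Cruzeiro and Fang \cite{CF}, and Lemma \ref{lem:Z} unwinds the description of $\HH^{(2)}$ found in \cite{EL08}. Both are proved in full below.

The martingales attached to the heat equation on forms go back to Airault \cite{Air}. They lead to derivative formulae for heat semigroups in Elworthy and Li \cite{EL94} and Driver and Thalmaier \cite{DT}. In particular, the It\^o integral of the heat flow of a closed one-form on $M$ appears in Section 4 of \cite{EL94}, and such formulae are related to forms on path space in \cite{EL03}. Treating a cylindrical \emph{function} one time interval at a time is also familiar; see Hsu \cite{Hs97} and Haslhofer and Naber \cite{HN}. Our contribution is to apply this device to cylindrical forms, and to observe that it then computes $d^1$ directly.

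Vanishing in all degrees was proved by Shigekawa \cite{Sh} for abstract Wiener spaces, and by Fang and Franchi \cite{FF} for path groups with a flat invariant connection. Aida \cite{Aid} treated one-forms on loop groups. None of these results is used here.

\section{Damped parallel translation and heat increments}\label{sec:heat}

Let $\{\F_t\}$ be the augmented natural filtration on $C_{x_0}$. Let $e_1(t),\dots,e_n(t)$ be the stochastic parallel translate along $\sigma$ of an orthonormal basis of $T_{x_0}M$, and let $B$ be the Brownian motion on $\R^n$ with $\circ\, d\sigma_t=e_j(t)\circ dB^j_t$. Repeated indices $i,j$ are summed from $1$ to $n$. Conditional expectations which depend on time parameters are taken in jointly measurable, predictable versions.

\paragraph{A.}
Let $\Delta$ be the Hodge-de Rham Laplacian of $M$, with the sign that makes it non-positive, and put $P_t=e^{t\Delta/2}$. Both commute with exterior differentiation. The Weitzenb\"ock formula for a $q$-form $\eta$ is $\Delta\eta=\trace\nabla^2\eta-\eta\circ\RR^{(q)}$, where
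\begin{equation}\label{eq:weitz}
\RR^{(0)}=0,\qquad \RR^{(1)}=\Ric,\qquad
\RR^{(2)}=\Ric\otimes\id+\id\otimes\Ric-2\RR .
\end{equation}
Here $\Ric$ is the Ricci endomorphism of $TM$, and $\RR$ is the curvature operator on $\wedge^2TM$, equal to the identity on the unit sphere.

A $q$-vector field $z$ along $\sigma$ is \emph{damped parallel} if $\frac{D}{dt}z_t=-\frac12\RR^{(q)}z_t$. Write $W^{(q)}_t:\wedge^qT_{x_0}M\to\wedge^qT_{\sigma_t}M$ for the solution operator, and $W_t=W_t^{(1)}$. As $M$ is compact, these operators and their inverses are bounded uniformly in $(t,\sigma)$.

If $z$ is bounded, adapted and damped parallel on $[c,b]$, and $\eta_t$ is a smooth family of $q$-forms, then It\^o's formula and the Weitzenb\"ock formula give
\begin{equation}\label{eq:ito}
\eta_b(z_b)-\eta_c(z_c)=\int_c^b(\nabla_{e_j(t)}\eta_t)(z_t)\,dB^j_t
+\int_c^b\big(\partial_t\eta_t+\tfrac12\Delta\eta_t\big)(z_t)\,dt .
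\end{equation}
Indeed, in the parallel frame $\eta_t(\sigma_t)$ has drift $(\partial_t+\frac12\trace\nabla^2)\eta_t$, while $z$ is $C^1$ with derivative $-\frac12\RR^{(q)}z$. See \cite{Hs02} for this standard material.

\paragraph{B.}
For $s\in(0,T]$ consider the vector field along $\sigma$
\[
v^{s,i}_t=\one_{[s,T]}(t)\,W_tW_s^{-1}e_i(s).
\]
The Bismut tangent space $\HH_\sigma$, with its damped inner product, is the isometric image of $L^2([0,T];\R^n)$ under $c\mapsto\int_0^Tc_i(s)v^{s,i}ds$. An $L^2$ $H$-one-form $\phi$ therefore has a \emph{kernel} $\phi_i(s)$, with
\[
\phi\Big(\int_0^Tc_i(s)v^{s,i}ds\Big)=\int_0^Tc_i(s)\phi_i(s)\,ds,\qquad
\|\phi\|^2=\E\int_0^T\sum_i\phi_i(s)^2\,ds .
\]
A cylindrical one-form can be evaluated on discontinuous vector fields, and its kernel is $\phi(v^{s,i})$. The kernel of $df$ is written $D^i_sf$. As in \cite{EY}, set
\[
CO(\phi)=\int_0^T\E[\phi_j(t)\,|\,\F_t]\,dB^j_t .
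\]
The It\^o isometry gives $\|CO(\phi)\|\le\|\phi\|$.

\paragraph{C.}
Fix times $0=t_0<\dots<t_k=a<b\le T$, and put $I=(a,b]$ and $N=M^{k+1}$. Give $N\times M$ the product metric. For $t\in[a,b]$ let
\[
\ev_t(\sigma)=(y,\sigma_t)\in N\times M,\qquad\text{where } y=(\sigma_{t_0},\dots,\sigma_{t_k}).
\]
A vector field $v$ along $\sigma$ gives a tangent vector $v[t]=(v_{t_0},\dots,v_{t_k},v_t)$ at this point. We also put $\hat e_j(t)=(0,e_j(t))$, so that $v^{t,j}[t]=\hat e_j(t)$ for $t\in I$.

Let $P_t$ act on forms on $N\times M$ in the last variable only. Explicitly, over a chart of $N$ a form is a sum $\sum_Jdy^J\wedge\eta_J(y)$, where the $\eta_J(y)$ are forms on $M$, and $P_t$ is applied to each $\eta_J(y)$. This action commutes with differentiation in $y$ and with the exterior derivative of $M$, hence with the exterior derivative of $N\times M$.

For a smooth $q$-form $\alpha$ on $N\times M$, let $\alpha_t=P_{b-t}\alpha$, which is smooth on $[a,b]\times N\times M$. We call the cylindrical form
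\[
\ev_b^*\alpha_b-\ev_a^*\alpha_a
\]
the \emph{heat increment} of $\alpha$. Since $d(\alpha_t)=(d\alpha)_t$, its exterior derivative is the heat increment of $d\alpha$. Below, $d\alpha_t$ always denotes this form on $N\times M$.

\begin{lemma}\label{lem:span}
Each cylindrical one-form is a finite sum of heat increments, for various choices of times. The same holds for cylindrical functions, up to an additive constant.
\end{lemma}

\begin{proof}
A cylindrical form involving some positive time can be written as $\ev_b^*\alpha$, with $b$ its last time. Subtracting the heat increment of $\alpha$ leaves $\ev_a^*\alpha_a$, which involves only $t_0,\dots,t_k$. Repeat until only the time $0$ is left. Since $\sigma_0=x_0$, the remainder is then zero for a one-form and constant for a function.
\end{proof}

\paragraph{D.}
Consider a bounded adapted process $U[t]$, $t\in[a,b]$, with values in
\begin{equation}\label{eq:split}
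\wedge^qT_{(y,\sigma_t)}(N\times M)\cong\bigoplus_{p=0}^q\wedge^{q-p}T_yN\otimes\wedge^pT_{\sigma_t}M .
\end{equation}
The first factor of each summand does not depend on $t$. Given $u\in[0,T]$, we say that $U$ is \emph{launched at $u$} if $U[t]=0$ for $t<u$, and for $t\ge u$ each component of $U$ is damped parallel in its second factor. For example, $v^{s,i}[\,\cdot\,]$ is launched at $s$.

\begin{lemma}\label{lem:mart}
If $U$ is launched at $u$, and $\alpha$ is a smooth $q$-form on $N\times M$, then
\[
\alpha_b(U[b])-\alpha_a(U[a])=\one_I(u)\,\alpha_u(U[u])
+\int_u^T\one_I(t)\,(\nabla_{\hat e_j(t)}\alpha_t)(U[t])\,dB^j_t .
\]
In particular, the conditional expectation of the left side given $\F_u$ equals $\one_I(u)\,\alpha_u(U[u])$.
\end{lemma}

\begin{proof}
If $u>b$, both sides vanish. Otherwise let $c=\max(a,u)$ and apply (\ref{eq:ito}) on $[c,b]$ to each component in (\ref{eq:split}), with $y$ as an $\F_a$-measurable parameter. The drift vanishes by the heat equation, so $\alpha_b(U[b])-\alpha_c(U[c])$ is the stated stochastic integral. If $u\le a$, then $c=a$. If $u\in I$, then $c=u$ and $U[a]=0$. The last assertion holds because the integrand is bounded.
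\end{proof}

For the heat increment $\phi$ of a one-form $\alpha$, the choice $U=v^{s,i}$ gives
\begin{equation}\label{eq:phi}
\phi_i(s)=\one_I(s)\,\alpha_s(\hat e_i(s))
+\int_s^T\one_I(t)\,(\nabla_{\hat e_j(t)}\alpha_t)(v^{s,i}[t])\,dB^j_t,
\end{equation}
and hence
\begin{equation}\label{eq:COphi}
CO(\phi)=\int_a^b\alpha_t(\hat e_j(t))\,dB^j_t .
\end{equation}
For the heat increment $f$ of a function $g$, the choice $U=1$, $u=0$ gives $f=\int_a^bdg_t(\hat e_j(t))\,dB^j_t$, which is $CO(df)$ by (\ref{eq:COphi}). With Lemma \ref{lem:span}, this recovers Fang's formula
\begin{equation}\label{eq:fang}
f=\E f+CO(df)
\end{equation}
for cylindrical $f$, and by continuity for $f\in\D^{2,1}$.

\section{A preliminary formula for heat increments}\label{sec:prelim}

The derivative of the integral in (\ref{eq:COphi}) turns out to be the right side of (\ref{eq:phi}) with the two arguments of $\nabla\alpha_t$ exchanged.

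\begin{lemma}\label{lem:diff}
Let $\alpha_t$, $t\in[a,b]$, be any smooth family of one-forms on $N\times M$. Then $F=\int_a^b\alpha_t(\hat e_j(t))\,dB^j_t$ belongs to $\D^{2,1}$, and
\begin{equation}\label{eq:DF}
D^i_sF=\one_I(s)\,\alpha_s(\hat e_i(s))
+\int_s^T\one_I(t)\,(\nabla_{v^{s,i}[t]}\alpha_t)(\hat e_j(t))\,dB^j_t .
\end{equation}
\end{lemma}

\begin{proof}
The subbundle $0\oplus TM$ of $T(N\times M)$ is parallel, so both sides depend only on the restriction of $\alpha_t$ to it. Using the coordinate functions of an embedding of $M$ in a Euclidean space, we can write this restriction as a finite sum of terms $g_t\,dh$, with $g$ smooth on $[a,b]\times N\times M$ and $h$ smooth on $M$. We may thus assume that $\alpha_t=g_t\,dh$. Write $v=v^{s,i}$ and $G_t=g_t\circ\ev_t$. The right side of (\ref{eq:DF}) becomes
\begin{equation}\label{eq:DF2}
\one_I(s)\,G_s\,dh(e_i(s))
+\int_s^T\one_I(t)\Big[(D^i_sG_t)\,dh(e_j(t))+G_t\,\nabla dh(v_t,e_j(t))\Big]dB^j_t .
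\end{equation}

We have $F=\int_a^bG_t\,dm_t$, where
\[
m_t=\int_0^tdh(e_j(r))\,dB^j_r=h(\sigma_t)-h(x_0)-\frac12\int_0^t\Delta h(\sigma_r)\,dr .
\]
By bounded convergence, $r\mapsto\Delta h(\sigma_r)$ is a continuous curve in $\D^{2,1}$. Hence $m_t\in\D^{2,1}$, and
\begin{align}
D^i_sm_t&=dh(v_t)-\frac12\int_0^td\Delta h(v_r)\,dr\notag\\
&=\one_{[s,T]}(t)\Big[dh(e_i(s))+\int_s^t\nabla dh(v_r,e_j(r))\,dB^j_r\Big].\label{eq:Dm}
\end{align}
The second equality is (\ref{eq:ito}) for $\eta=dh$ on $[s,t]$, since $d\Delta h=\Delta dh$ and $\nabla dh$ is symmetric.

For a partition $\pi=\{a=r_0<\dots<r_L=b\}$, put $G^\pi_t=G_{r_l}$ for $t\in(r_l,r_{l+1}]$, and $F^\pi=\sum_lG_{r_l}(m_{r_{l+1}}-m_{r_l})$. Each $G_{r_l}$ is cylindrical, so $F^\pi\in\D^{2,1}$ and
\[
D^i_sF^\pi=\sum_l(D^i_sG_{r_l})(m_{r_{l+1}}-m_{r_l})+\sum_lG_{r_l}\,(D^i_sm_{r_{l+1}}-D^i_sm_{r_l}).
\]
By (\ref{eq:Dm}), and because $D^i_sG_{r_l}=0$ when $r_l<s$, this is (\ref{eq:DF2}) with $G^\pi$ in place of $G$. Now $G_t$ and $D^i_sG_t=dg_t(v[t])$ are uniformly bounded. The first is continuous in $t$, and the second is continuous in $t$ except at $t=s$. As the mesh of $\pi$ tends to zero, the It\^o isometry and bounded convergence show that $F^\pi\to F$ in $L^2$, and that $D^i_sF^\pi$ tends to (\ref{eq:DF2}) in $L^2([0,T]\times C_{x_0})$. The lemma follows because $d$ is closed.
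\end{proof}

\begin{proposition}\label{prop:prelim}
If $\phi$ is the heat increment of a one-form $\alpha$, then $CO(\phi)\in\D^{2,1}$ and
\[
D^i_sCO(\phi)-\phi_i(s)=2\int_s^T\one_I(t)\,d\alpha_t\big(v^{s,i}[t]\wedge\hat e_j(t)\big)\,dB^j_t .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:diff} to (\ref{eq:COphi}), subtract (\ref{eq:phi}), and use (\ref{eq:extder}) on $N\times M$.
\end{proof}

It remains to recognise the integrand as a conditional expectation of $d^1\phi$.

\section{The space $\HH^{(2)}$ and the conditioned exterior derivative}\label{sec:two}

A two-vector $A$ along $\sigma$ is described by its values $A_{r,r'}\in T_{\sigma_r}M\otimes T_{\sigma_{r'}}M$. By skew-symmetry, those with $r\le r'$ suffice. The operator $Q$ of Elworthy and Li is
\begin{equation}\label{eq:Q}
Q(A)_{r,r'}=(\id\otimes W_{r'}W_r^{-1})\,W^{(2)}_r\int_0^r(W^{(2)}_\rho)^{-1}\RR(A_{\rho,\rho})\,d\rho,\qquad r\le r'.
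\end{equation}
By definition $\HH^{(2)}_\sigma=(1+Q)\wedge^2\HH_\sigma$, normed so that $1+Q$ is an isometry; see \cite{EL08} or Section 5 of \cite{EY}.

Each $A\in\wedge^2\HH_\sigma$ has a unique expression
\[
A=\iint_{s<t}c_{ij}(s,t)\,v^{s,i}\wedge v^{t,j}\,ds\,dt,\qquad
|A|^2=\frac12\iint_{s<t}\sum_{i,j}c_{ij}(s,t)^2\,ds\,dt .
\]
So $\omega\in L^2\Gamma\HH^{(2)*}$ has a kernel $\omega_{ij}(s,t)$, $0<s<t\le T$, determined by $\omega((1+Q)A)=\iint_{s<t}c_{ij}\,\omega_{ij}\,ds\,dt$, and
\begin{equation}\label{eq:norm2}
\|\omega\|^2=2\,\E\iint_{s<t}\sum_{i,j}\omega_{ij}(s,t)^2\,ds\,dt .
\end{equation}
Formula (\ref{eq:Q}) also makes sense for the bounded two-vectors $v^{s,i}\wedge v^{t,j}$. By Fubini's theorem, a cylindrical two-form has the kernel
\begin{equation}\label{eq:kernel2}
\omega_{ij}(s,t)=\omega(Z),\qquad Z=(1+Q)(v^{s,i}\wedge v^{t,j}).
\end{equation}
For $r\in[a,b]$, let $Z[r]$ be the image of $Z$ under the derivative of $\ev_r$. It is the two-vector on $N\times M$ whose blocks are the values of $Z$ at pairs of the times $t_0,\dots,t_k,r$.

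\begin{lemma}\label{lem:Z}
For $0<s<t\le T$, the process $Z[\,\cdot\,]$ is launched at $t$. If $t\in I$, then $Z[t]=v^{s,i}[t]\wedge\hat e_j(t)$.
\end{lemma}

\begin{proof}
Put $A=v^{s,i}\wedge v^{t,j}$. By (\ref{eq:Q}), $Z[\,\cdot\,]$ is bounded and adapted. Since $v^{t,j}$ vanishes before time $t$, we have $A_{r,r'}=0$ for $r,r'<t$, and $Q(A)_{r,r'}=0$ for $r,r'\le t$. This shows that $Z[r]=0$ for $r<t$, and gives the value of $Z[t]$.

Now let $r\ge\max(a,t)$. The components of $Z[r]$ in (\ref{eq:split}) with $p=0,1,2$ are given by the blocks $Z_{t_l,t_{l'}}$, $Z_{t_l,r}$ and $Z_{r,r}$ respectively. Blocks of the first kind do not depend on $r$. Those of the second kind are damped parallel in their second factor: this holds for $A_{t_l,r}$ because $v^{s,i}$ and $v^{t,j}$ are damped parallel after time $t$, and for $Q(A)_{t_l,r}$ by (\ref{eq:Q}). Finally, (\ref{eq:weitz}) and (\ref{eq:Q}) give, in turn,
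\[
\Big(\frac{D}{dr}+\frac12\RR^{(2)}\Big)A_{r,r}=-\RR(A_{r,r}),\qquad
\Big(\frac{D}{dr}+\frac12\RR^{(2)}\Big)Q(A)_{r,r}=\RR(A_{r,r}).
\]
Adding these shows that $Z_{r,r}$ is damped parallel.
\end{proof}

\begin{proposition}\label{prop:cond}
If $\phi$ is the heat increment of a one-form $\alpha$, then for $s<t$,
\[
\E\big[(d^1\phi)_{ij}(s,t)\,\big|\,\F_t\big]=\one_I(t)\,d\alpha_t\big(v^{s,i}[t]\wedge\hat e_j(t)\big).
\]
\end{proposition}

\begin{proof}
The exterior derivative of $\phi$ is the heat increment of $d\alpha$. By (\ref{eq:kernel2}) its kernel is $d\alpha_b(Z[b])-d\alpha_a(Z[a])$. In view of Lemma \ref{lem:Z}, we can apply Lemma \ref{lem:mart} to $d\alpha$ with $U=Z$ and $u=t$.
\end{proof}

\section{The Clark-Ocone formula for one-forms and the vanishing theorem}\label{sec:main}

Define $K:L^2\Gamma\HH^{(2)*}\to L^2\Gamma\HH^*$ by
\[
(K\omega)_i(s)=-2\int_s^T\E[\omega_{ij}(s,t)\,|\,\F_t]\,dB^j_t .
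\]
The It\^o isometry, Jensen's inequality and (\ref{eq:norm2}) give
\begin{equation}\label{eq:Kbound}
\|K\omega\|^2=4\,\E\iint_{s<t}\sum_{i,j}\big(\E[\omega_{ij}(s,t)\,|\,\F_t]\big)^2\,ds\,dt\le2\,\|\omega\|^2 .
\end{equation}

\begin{theorem}\label{th:CO}
For every $\phi\in\Dom(d^1)$, the function $CO(\phi)$ lies in $\D^{2,1}$, and
\begin{equation}\label{eq:CO1}
\phi=d\,CO(\phi)+K(d^1\phi).
\end{equation}
In particular, $\|\phi-d\,CO(\phi)\|\le\sqrt2\,\|d^1\phi\|$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:prelim} and \ref{prop:cond} prove this for heat increments, and Lemma \ref{lem:span} extends it to cylindrical one-forms. For general $\phi$, choose cylindrical $\phi^l$ with $\phi^l\to\phi$ and $d^1\phi^l\to d^1\phi$ in $L^2$. As $CO$ and $K$ are bounded, $CO(\phi^l)\to CO(\phi)$ and $d\,CO(\phi^l)\to\phi-K(d^1\phi)$. The closedness of $d$ completes the proof.
\end{proof}

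\begin{corollary}\label{cor:coclosed}
If $\phi\in\Ker(d^*)$, then $K^*\phi\in\Dom(d^{1*})$ and $\phi=d^{1*}K^*\phi$.
\end{corollary}

\begin{proof}
Since $\phi$ is orthogonal to $\image(d)$, equation (\ref{eq:CO1}) gives $\langle\phi,\theta\rangle=\langle\phi,Kd^1\theta\rangle=\langle K^*\phi,d^1\theta\rangle$ for all $\theta\in\Dom(d^1)$.
\end{proof}

We arrive at the main theorem of \cite{EY}.

\begin{theorem}[Elworthy and Yang]\label{th:main}
An $L^2$ $H$-one-form $\phi$ on $C_{x_0}$ equals $df$ for some $f\in\D^{2,1}$ if and only if $\phi\in\Dom(d^1)$ and $d^1\phi=0$. The operators $d^1$ and $d^{1*}$ have closed images. Every $\phi\in L^2\Gamma\HH^*$ is an orthogonal sum
\[
\phi=df+d^{1*}\psi,\qquad f\in\D^{2,1},\quad\psi\in\Dom(d^{1*}),
\]
and the space $\Ker(d^1)\cap\Ker(d^*)$ of $L^2$ harmonic one-forms is zero.
\end{theorem}

\begin{proof}
We have $d^1df=0$ for cylindrical $f$, and hence, as $d^1$ is closed, for all $f\in\D^{2,1}$. Conversely, if $d^1\phi=0$, then $\phi=d\,CO(\phi)$ by (\ref{eq:CO1}). Thus $\image(d)=\Ker(d^1)$. This subspace is closed and its orthogonal complement is $\Ker(d^*)$, so harmonic one-forms vanish.

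By Corollary \ref{cor:coclosed},
\[
\Ker(d^*)\subset\image(d^{1*})\subset\Ker(d^1)^\perp=\Ker(d^*).
\]
So $\image(d^{1*})$ is closed, and the decomposition holds.

Finally, (\ref{eq:CO1}) shows that for $\omega\in\image(d^1)$ we have $K\omega\in\Dom(d^1)$ and $d^1K\omega=\omega$. Since $K$ is bounded and $d^1$ is closed, the same holds for $\omega$ in the closure of $\image(d^1)$. That image is therefore closed.
\end{proof}

The spectral gap of \cite{EY} follows too, for both normalisations of the Hodge-Kodaira Laplacian considered there.

\begin{corollary}
On $L^2\Gamma\HH^*$ we have $2d^{1*}d^1+dd^*\ge1$ and $d^{1*}d^1+dd^*\ge\frac12$.
\end{corollary}

\begin{proof}
Let $\phi\in\Dom(d^1)\cap\Dom(d^*)$, and let $df$, with $\E f=0$, be its orthogonal projection onto $\image(d)$. By (\ref{eq:fang}), $\|f\|\le\|df\|$, and so $\|df\|^2=\langle d^*\phi,f\rangle\le\|d^*\phi\|\,\|df\|$. Also $\|\phi-df\|\le\|\phi-d\,CO(\phi)\|\le\sqrt2\,\|d^1\phi\|$. Hence $\|\phi\|^2\le\|d^*\phi\|^2+2\|d^1\phi\|^2$.
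\end{proof}

\section{The closability of $d$ and $d^1$}\label{sec:closable}

The statement of Theorem \ref{th:main} presupposes that $d$ and $d^1$ are densely defined and closable, as was shown in \cite{Dr,EL00,EL08}. We check here that this also follows from the computations above, so that It\^o maps are not needed even indirectly.

Cylindrical functions are dense in $L^2$. So are cylindrical one-forms. Indeed, suppose that $V\in L^2\Gamma\HH$ satisfies $\E[g\,\eta(V_t)]=0$ for every cylindrical function $g$, smooth one-form $\eta$ on $M$ and time $t$. Then $V_t=0$ almost surely for each $t$, and so $V=0$.

Suppose that $f^l$ are cylindrical, with $f^l\to0$ and $df^l\to\theta$ in $L^2$. For a cylindrical function $g$ we have $gf^l\to0$ and $d(gf^l)\to g\theta$. Formula (\ref{eq:fang}) for cylindrical functions used no closability, and it gives $CO(g\theta)=0$. By the It\^o isometry, $\E[g\,\theta_j(t)]=0$ for almost all $t$. Letting $g$ run through a countable set dense in $L^2$, we get $\theta=0$. Thus $d$ is closable.

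For $d^1$ we first need a bound. If $A\in\wedge^2\HH_\sigma$ and $r$ is fixed, then $r'\mapsto((1+Q)A)_{r,r'}$ lies in $T_{\sigma_r}M\otimes\HH_\sigma$, with norm at most $C|A|$, where $C$ depends only on $M$ and $T$. For the term $A$ this holds because evaluation is bounded on $\HH_\sigma$. For the other term, (\ref{eq:Q}) gives $Q(A)_{r,r'}=(W_r\otimes W_{r'})J_{\min(r,r')}$, where $J_0=0$ and $J$ has Lipschitz constant at most a fixed multiple of $\sup_\rho|A_{\rho,\rho}|$, hence of $|A|$. Since $dg$ involves only finitely many times $r$, it follows that $\|dg\wedge\phi\|\le C_g\|\phi\|$ for all cylindrical one-forms $\phi$.

Now suppose that $\phi^l$ are cylindrical, with $\phi^l\to0$ and $d^1\phi^l\to\omega$ in $L^2$. Then $g\phi^l\to0$, and $d^1(g\phi^l)=dg\wedge\phi^l+g\,d^1\phi^l\to g\omega$. Formula (\ref{eq:CO1}) for cylindrical forms used only the closedness of $d$, and it gives $d\,CO(g\phi^l)\to-K(g\omega)$. As $CO(g\phi^l)\to0$, we obtain $K(g\omega)=0$. By the equality in (\ref{eq:Kbound}), $\E[g\,\omega_{ij}(s,t)]=0$ for almost all $s<t$. As before, $\omega=0$, and $d^1$ is closable.

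\end{document}
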